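# Oversmoothing Tikhonov regularization for the planar Gel'fand–Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Tikhonov regularization with a Sobolev penalty of any integer order recovers bounded measurable potentials from the Dirichlet-to-Neumann map of a planar Schrödinger equation, although the penalty is in general infinite at the true potential. For noise level $\delta$, the error is bounded by the modulus of continuity of the potential at scale $1/|\log\delta|$. The resulting rates are optimal and characterize the smoothness of the potential. No two-sided estimate for the forward operator is assumed. The main tool is a nonlinear approximation theorem: every bounded, compactly supported admissible potential has, up to an error $e^{-N/C}$, the same Dirichlet-to-Neumann map as a potential that is smooth at scale $1/N$.

## 1 Introduction

Tikhonov regularization with a smoothness penalty is routinely applied to coefficients that have jumps. We analyze this practice for a standard exponentially ill-posed problem: given $y\in Y$, find $q\in D(F)$ such that
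$$F(q):=\Lambda_q=y. \tag{1.1}$$
Here $\Lambda_q$ is the Dirichlet-to-Neumann map of $-\Delta+q$ on the unit disc $\Omega\subset\mathbb R^2$, and $Y$ is the space of bounded operators from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$. We take
$$D(F)=\{q\in L^2(\Omega): q_-\le q\le q_+\},\qquad -\lambda_1<q_-<0<q_+,$$
where $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$. The true potential is $q^\dagger$, and the data satisfy $\|y^\delta-F(q^\dagger)\|_Y\le\delta$. The regularized problem is
$$\text{minimize}\quad \|F(q)-y^\delta\|_Y^{\nu}+\alpha\|q\|_V^{\nu'}\quad\text{over } q\in D(F)\cap V, \tag{1.2}$$
with $\nu,\nu'\ge1$ and $V=W_0^{s,r}(\Omega)$, $s\in\mathbb N$, $2\le r<\infty$. Minimizers exist because $F$ is continuous on $D(F)\subset L^2$ and $V$ embeds compactly into $L^2$. We write $q_\alpha^\delta$ for any of them.

Besides a priori choices of $\alpha$, we consider the discrepancy principle
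$$C_{DP}\delta\le\|F(q^\delta_\alpha)-y^\delta\|_Y\le C'_{DP}\delta,\qquad 1<C_{DP}\le C'_{DP}. \tag{1.3}$$
We also consider its sequential version, which selects the first member of a fixed geometric sequence $\alpha_j\downarrow0$ with residual at most $C_{DP}\delta$.

The penalty is *oversmoothing* if $q^\dagger\notin V$. Natterer [17] showed that oversmoothing does no harm for linear problems in Hilbert scales; see [15] for general link conditions. Hofmann and Mathé [7] extended this to nonlinear problems, and Chen, Hofmann and Yousept [4] to Banach spaces. Later work covers solutions without smoothness [6, 8] and general interpolation couples [13]. These nonlinear results assume a two-sided estimate
$$\|F(q)-F(q^\dagger)\|_Y\sim\|q-q^\dagger\|_U$$
for a weaker norm $U$. Mandache's example [12] rules out a uniform estimate of this kind for (1.1) with any Sobolev norm $U$. The convergence results for related exponentially ill-posed problems in [5, 9, 18] assume instead that the true coefficient has finite penalty.

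The difficulty is to find a smooth competitor in (1.2). Mollifying $q^\dagger$ at scale $1/N$ changes the data by a power of $1/N$. Reaching the noise level then forces $N$ to be a power of $1/\delta$, whereas the data control only frequencies up to $|\log\delta|$. A competitor must therefore match the nonlinear data with *exponential* accuracy.

Theorem 1 constructs such a competitor. Theorem 2 deduces convergence with rates, and Section 5 shows that the rates are optimal. To our knowledge, even convergence was previously unknown for (1.2) with $q^\dagger\notin V$. We do not treat higher dimensions, a nonzero background near $\partial\Omega$, or the computation of minimizers.

The construction is a Newton iteration with shrinking domains of analyticity, as in KAM theory [14]. Its correctors are oscillations acting at second order, an idea going back to Nash [16]. The stability estimate needed for Theorem 2 is a variant of Bukhgeim's argument [1, 3], with $L^4$ bounds in the spirit of Brown [2].

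Section 2 states the results, Sections 3 and 4 prove them, and Section 5 gives applications. Two technical lemmas are proved in the appendix.

### 1.1 Preliminaries

We identify $\mathbb R^2$ with $\mathbb C$ and write $\partial,\bar\partial$ for the Wirtinger derivatives, $L=-\Delta$, and $D_\rho=\{|x|<\rho\}$. Potentials are real and extended by zero. We put
$$|c|_\tau=\max_{|\beta|\le s}\tau^{-|\beta|}\|\partial^\beta c\|_\infty .$$

A *kernel* is a real function $K\in L^2(\mathbb R^2\times\mathbb R^2)$, identified with its integral operator. It is *supported in* $U$ if it vanishes outside $U\times U$. With $X=(x+y)/2$ and $v=x-y$, let
$$\|K\|_\tau=\|e^{\tau|v|}K\|_{L^2},\qquad [K]_\tau=\sup_{x_0}\|1_{\{|x-x_0|<1/\tau\}}K\|_\tau .$$
A *perturbation* is a sum $P=c+K$ of a bounded potential and a symmetric kernel. We set
$$\|P\|_\tau=\|c\|_\infty+\|K\|_\tau,\qquad \langle P,W\rangle=\int c(x)W(x,x)\,dx+\iint KW .$$
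These norms are submultiplicative, and the product of a kernel and a perturbation is a kernel.

For a kernel $A$ define, in the sense of distributions,
$$\mathcal D_zA=(L+z)A+A^T(L+z),\qquad \mathcal D=\mathcal D_0 .$$
If $A^e,A^o$ are the even and odd parts of $A$ in $v$, then
$$\mathcal DA=-(\tfrac12\Delta_X+2\Delta_v)A^e-2\nabla_X\cdot\nabla_vA^o. \tag{1.4}$$
*Passing to units $\tau=1$* means dilating by $\tau$ and dividing the Schrödinger operator by $\tau^2$. This multiplies norms of perturbations by $\tau^{-2}$ and leaves the norm of $A$ unchanged.

Let $S$ be convolution with a smooth radial probability density supported in $D_{1/\tau}$. It fixes harmonic functions. Moreover $I-S=LG$, where $G$ is convolution with a function supported in $D_{1/\tau}$ that satisfies $\tau\|G\|_{L^1}+\|\nabla G\|_{L^1}+\|G\|_{L^2}\lesssim\tau^{-1}$.

The decaying fundamental solution $\mathcal Y_\mu$ of $\mu^2-\Delta$ satisfies $\mathcal Y_\mu(v)\lesssim(\mu|v|)^{-1/2}e^{-\mu|v|}$. For complex $\mu$ with $\operatorname{Re}\mu>0$ we have $|\mathcal Y_\mu|\le\mathcal Y_{\operatorname{Re}\mu}$.

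We use two classical facts.

**(H)** [10, Theorem 2.2.3] On a convex domain of diameter $d$ in $\mathbb C$ or $\mathbb C^2$, with a convex weight $\varphi$, the equation $\bar\partial u=f$ for a closed $(0,1)$-form $f$ has a solution with $\|e^{-\varphi}u\|_{L^2}\lesssim d\|e^{-\varphi}f\|_{L^2}$. Either variable may be replaced by its conjugate.

**(E)** [11, Theorem 1.4.2] Given $m\in\mathbb N$, there are smooth cut-off functions with transition width $d$ whose derivatives of order $j\le m$ are bounded by $(Cm/d)^j$. For discs they can be taken radial.

We call $L+P$ *positive* if its form dominates a positive multiple of $\|u\|_{L^2}^2$ on $H^1_0(\Omega)$. We write $H\simeq H'$ if both operators are positive and have the same Dirichlet-to-Neumann map.

**Lemma 1.** *Let $z,P,A$ be compactly supported in $\Omega$, let $L+z+P$ be positive, and suppose that $B=\mathcal D_zA$ is a perturbation. If $\|A\|_\tau\le1$, then*
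$$L+z+P\simeq L+z+P+B+\tfrac12(A^TB+BA)+K,\qquad \|K\|_\tau\lesssim\|A\|_\tau\|P\|_\tau+\|A\|_\tau^2\|B\|_\tau .$$
*If $A,B,P$ are supported in $U$, so is the symmetric kernel $K$.*

*Proof.* For smooth $A$, the map $e^A$ is an automorphism of $H^1(\Omega)$ that preserves traces. It therefore preserves positivity and the minimal energy for given boundary values. Furthermore,
$$e^{A^T}(L+z+P)e^A=L+z+e^{A^T}Pe^A+\int_0^1e^{tA^T}Be^{tA}\,dt. \tag{1.5}$$
For general $A$, replace $A$ by $S_jAS_j$ with mollifiers $S_j\to I$. Since $\mathcal D(S_jAS_j)=S_j(\mathcal DA)S_j$, the perturbations in (1.5) converge strongly on $L^2$, hence in norm from $H^1$ to $L^2$. Positivity is uniform in $j$, so the minimal energies converge. Expanding (1.5) proves the lemma. ∎

## 2 Main results

**Assumption 1.** The measurable function $q^\dagger$ vanishes outside $D_{\rho_0}$ for some $\rho_0<1$, and $q_-+b\le q^\dagger\le q_+-b$ for some $b>0$.

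We measure regularity by
$$\omega_r(q,t)=\sup_{|h|\le t}\|q(\cdot+h)-q\|_{L^r},\qquad \mathcal E(N)=\omega_r(q^\dagger,1/N)+1/N .$$
Under Assumption 1, $\mathcal E(N)\to0$ as $N\to\infty$, and $\mathcal E(\lambda N)\sim\mathcal E(N)$ for fixed $\lambda>0$.

**Theorem 1.** *Let Assumption 1 hold. There are $C,\mathcal E_0>0$, depending only on $s,r,q_\pm,\rho_0,b$, such that whenever $\mathcal E(N)\le\mathcal E_0$ there is $z_N\in C_c^\infty(\Omega)\cap D(F)$ with*
$$\|F(z_N)-F(q^\dagger)\|_Y\le e^{-N/C},$$
$$\|z_N-q^\dagger\|_{L^r}\le C\mathcal E(N),\qquad \|z_N\|_{W^{j,r}}\le CN^j\mathcal E(N)\quad(1\le j\le s).$$

The last two bounds are those of a mollifier, so the exponential accuracy costs only constant factors.

**Theorem 2.** *Let Assumption 1 hold.*

(i) *If $\alpha>0$ is sufficiently small and $0\le\delta^\nu\le\alpha$, then*
$$\|q_\alpha^\delta-q^\dagger\|_{L^2}\le C\,\mathcal E(|\log\alpha|).$$

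(ii) *Let $\delta>0$ be sufficiently small. The sequential discrepancy principle terminates. If $\alpha$ is chosen by that principle or satisfies (1.3), then*
$$\|q_\alpha^\delta-q^\dagger\|_{L^2}\le C\,\mathcal E(|\log\delta|).$$

*The constants depend on $q^\dagger$ only through $\rho_0$ and $b$.*

**Remark 1.** The method thus converges for every $q^\dagger$ in Assumption 1, however large $s$ is. The parameter rules require no knowledge of the regularity of $q^\dagger$.

## 3 Proof of Theorem 1

We maintain a relation $L+q^\dagger\simeq L+z+K$ with smooth $z$ and make $K$ exponentially small. Each step first converts $K$ into a smooth potential plus a kernel located near an annulus outside the support of $z$. An oscillating potential in that annulus then cancels this kernel at second order.

Throughout, $\gamma\le\gamma_0$ with $\gamma_0$ small, and constants are independent of $\gamma,\tau,n,\kappa$.

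### 3.1 Moving a perturbation into an annulus

For a kernel supported in $\Omega$, write $K=\sum_pK_p(v)e^{ip\cdot X}$ for $X\in(-\pi,\pi)^2$, where $p\in\mathbb Z^2+(\frac12,0)$. Put
$$\|K_p\|_\tau=\|e^{\tau|v|}K_p\|_{L^2(|v|<2)},\qquad \|K\|_{\tau,j}^2=\sum_p|p|^{2j}\|K_p\|_\tau^2,\qquad \tau_\pm=(1\pm\gamma)\tau .$$

**Lemma 2.** *Let $\gamma\tau\ge1$ and $\rho+4\gamma<1$. Every symmetric kernel $K$ supported in $D_{\rho+2\gamma}$ can be written, linearly in $K$, as*
$$K=\mathcal DA+c+R+R^T .$$
*Here $c$ is smooth, $A,c,R$ are supported in $D_{\rho+4\gamma}$, and $R(x,y)=0$ for $|x|<\rho+\gamma$. Moreover,*
$$\|A\|_\tau\lesssim\tau^{-1/2}\|K\|_\tau,\qquad |c|_\tau+\|R\|_\tau\lesssim\tau^2\|K\|_\tau, \tag{3.1}$$
$$\tau\|A\|_{\tau_-}+|c|_\tau+\|R\|_{\tau_-}\lesssim\gamma^{-C}\|K\|_{\tau_+}, \tag{3.2}$$
$$\|R\|_{\tau_-,j}\lesssim\gamma^{-C}\big(\|K\|_{\tau_+,j-1}+\tau^{-1}\|K\|_{\tau_+}\big)\qquad(j=0,-1). \tag{3.3}$$
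*For $1\le p_0\le\tau$ there is a splitting $R=R'+R''$, with the same support properties, such that*
$$[R']_{\tau_-}\lesssim\gamma^{-C}p_0\tau^{-1}\|K\|_{\tau_+},\qquad \|R''\|_{\tau_-}\lesssim\gamma^{-C}p_0^{-1}\|K\|_{\tau_+}. \tag{3.4}$$

*Proof.* **Step 1.** Fix $p$, put $\mu=|p|/2$, and take orthonormal coordinates with $v_1$ along $p$. In view of (1.4), we solve
$$2(\mu^2-\Delta_v)A_p^e-2i|p|\partial_{v_1}A_p^o=K_p-c_p\delta_0. \tag{3.5}$$
If $\mu\ge\tau$, take $A_p^e=\frac12\mathcal Y_\mu*K_p$ and $A_p^o=c_p=0$.

If $\mu<\tau$, let $\phi_0(v)$ be a nonnegative radial bump at scale $1/\tau$ with $\int\phi_0\cosh(\mu v_2)\,dv=1$. By the mean value property, $a_0=\mathcal Y_\mu*(\phi_0-\delta_0)$ is supported in $|v|\le1/\tau$. By scaling, $\|a_0\|_{L^2}\lesssim\tau^{-1}$. Let $\phi(v_1)$ be an even bump at scale $1/\tau$ with integral one, and define
$$c_p=\int K_p\cosh(\mu v_2)\,dv,\qquad K^\circ=K_p-c_p\phi_0,\qquad k(v_2)=\int K^\circ\,dv_1,$$
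$$U(v)=\int_{-\infty}^{v_1}\big(K^\circ(t,v_2)-\phi(t)k(v_2)\big)dt,\qquad u(v_2)=-\int_{|v_2|}^\infty\frac{\sinh(\mu(t-|v_2|))}{\mu}\,k(t)\,dt .$$
The function $k$ is even and $\int k(t)\cosh(\mu t)\,dt=0$. Hence $u$ is $C^1$ at zero and $\mu^2u-u''=k$. Therefore
$$A_p^e=\tfrac12(\phi u+c_pa_0),\qquad A_p^o=\frac{i}{2|p|}(U+\phi'u)$$
solve (3.5). Note that
$$|U(v)|\le\int_{|t|\ge|v_1|}|K^\circ(t,v_2)|\,dt+|k(v_2)|1_{|v_1|\le1/\tau}.$$

After rescaling $v$ by $\tau$, all these operations are bounded from the weight $e^{(1+\gamma)|v|}$ to the weight $e^{(1-\gamma)|v|}$, with norm $O(\gamma^{-C})$. Scaling back gives
$$\|A_p\|_{\tau_-}\lesssim\gamma^{-C}\tau^{-1}(|p|^{-1}+\tau^{-1})\|K_p\|_{\tau_+},\qquad |c_p|\lesssim\gamma^{-C}\tau^{-1}\|K_p\|_{\tau_+}. \tag{3.6}$$

We also claim the following bounds without loss of weight:
$$\|A_p\|_\tau\lesssim\tau^{-1/2}\|K_p\|_\tau,\qquad |c_p|\lesssim\|K_p\|_\tau. \tag{3.7}$$
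Let $\|K_p\|_\tau=1$. For $\mu\ge\tau$, use $\int_{|v|<4}\mathcal Y_\mu e^{\tau|v|}\,dv\lesssim\tau^{-1/2}$. For $\mu<\tau$, use
$$|(t,v_2)|-|v|\ge(|t|-|v_1|)^2/4\qquad\text{if }|t|\ge|v_1|\text{ and }|(t,v_2)|\le2 .$$
By the Young and Cauchy–Schwarz inequalities, $K_p$ contributes $O(\tau^{-1/2})$ to $U$ and $O(\tau^{-1/4})$ to $k$ in the weighted $L^2$ norms. The function $\mu^{-1}\sinh(\mu t)e^{-\tau t}$ has $L^1(0,2)$ norm $O(\min\{\tau^{-1},|p|\tau^{-2}\})$. Thus $K_p$ contributes $O(\tau^{-3/4})$ to $\phi u$ and to $|p|^{-1}\phi'u$.

Finally, $|c_p|\lesssim\tau^{-1/4}$ in general, and $|c_p|\lesssim\tau^{-1}$ if $\mu\le\tau/2$. By scaling, the terms containing $c_p$ contribute $O(|c_p|(\tau^{-1}+|p|^{-1}))=O(\tau^{-1})$. This proves (3.7).

**Step 2.** Summing over $p$ and taking real parts gives $\mathcal DA^0=K-c^0$ on $\Omega\times\Omega$, where $c^0$ has frequencies $|p|<2\tau$. Let $\chi$ be a cut-off that equals one on $D_{\rho+2\gamma}$ and vanishes outside $D_{\rho+3\gamma}$. Put
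$$R_1=[L,\chi]A^0\chi,\qquad A=\chi A^0\chi-GR_1,\qquad R=-SR_1,\qquad c=\chi^2c^0 .$$
The identity and the support properties follow from $I=S+LG$.

Since $[L,\chi]f=-2\operatorname{div}(f\nabla\chi)+f\Delta\chi$, the derivative can be placed on $G$ or $S$. Hence $\|A\|\lesssim\|A^0\|$, and $A^0\mapsto R$ has norm $O(\gamma^{-C}\tau)$ for each of the norms $\|\cdot\|_{\tau_-,0}$, $\|\cdot\|_{\tau_-,-1}$ and $[\cdot]_{\tau_-}$. For $\|\cdot\|_\tau$ its norm is $O(\tau/\gamma)$. Also $|c|_\tau\lesssim\tau(\sum|c_p|^2)^{1/2}$. Now (3.1)–(3.3) follow from (3.6) and (3.7).

For (3.4), split $A^0$ at $|p|=p_0$. The low-frequency part has $[\cdot]_{\tau_-}$ norm $\lesssim\tau^{-1}\sum_{|p|\le p_0}\|A_p\|_{\tau_-}$, and (3.6) applies to both parts. ∎

### 3.2 A local corrector

In this subsection we use units $\tau=1$. Let $m\ge100$. By (E), choose a radial cut-off $\widehat\Phi$ that equals one for $|p|\le2+4\gamma$ and zero for $|p|\ge2+6\gamma$. Define the symmetric kernel $\Gamma f$ through its Fourier transform in $X$:
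$$\widehat{\Gamma f}(p,v)=\tfrac12(1-\widehat\Phi(p))\,\mathcal Y_{|p|/2}(v)\,\widehat f(p).$$
By (1.4), $\mathcal D\Gamma f=f-\Phi*f$. Fix a radial cut-off $\zeta$ that equals one on $D_{1/4}$ and is supported in $D_{1/2}$. Put $\Phi^d=\zeta(\cdot/d)\Phi$.

**Lemma 3.** *Let $d\ge\gamma^{-3}m$ and $\eta_d=(m/(\gamma^2d))^{m-2}$. There are symmetric kernels $\Gamma^df$ and $\Theta^df$, supported within distance $d$ of $\operatorname{supp}f$, such that*
$$\mathcal D\Gamma^df=f-\Phi^d*f+\Theta^df,\qquad \|\Gamma f\|_{1+\gamma}\lesssim\gamma^{-1}\|f\|_{L^2},$$
$$\|\Gamma^df-\Gamma f\|_{1+\gamma}+\|\Theta^df\|_{1+\gamma}\le\eta_d\|f\|_{L^2}.$$
*They are linear in $f$ and commute with translations and rotations. Also $\|\Phi\|_{L^1}\lesssim(m/\gamma)^2$ and $\|\Phi^d-\Phi\|_{L^1}\le\eta_d$.*

**Lemma 4.** *Let $\ell\ge10$. Let $P$ be a perturbation supported in $D_\ell$ that annihilates all functions on $D_{2\ell}\times D_{2\ell}$ that are harmonic in each variable. Then $P=\mathcal DA$ with $A$ supported in $D_{4\ell}$ and $\|A\|_1\le\ell^C\|P\|_1$.*

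Both lemmas are proved in the appendix. Now let $n\ge C_0\log(1/\gamma)$ and set
$$m=4\lceil n/\gamma^2\rceil,\qquad \varrho=\gamma^{-5}m,\qquad \ell=\gamma^{-10}\varrho .$$
For $C_0$ large and $\gamma_0$ small, each of the finitely many factors $C\ell^C$ below is at most $e^n$. We call a quantity *moderate* if it is $O(e^{Cn})$ and *negligible* if it is $O(e^{Cn-n/\gamma})$. Write $\Gamma_f=\Gamma^\varrho f$ and
$$Q(f,f')=\tfrac14\big(f\Gamma_{f'}+\Gamma_{f'}f+f'\Gamma_f+\Gamma_ff'\big).$$

**Lemma 5.** *Let $R$ be a symmetric kernel supported in $D_{10\varrho}$ with $\|R\|_{1+\gamma}\le\varepsilon$. There are real $f\in C_c^\infty(D_{2\varrho})$ and $c\in C_c^\infty(D_\ell)$, and kernels $A$ and $K=K^T$ supported in $D_{4\ell}$, such that*
$$R+Q(f,f)+\mathcal DA=c+K,$$
$$|f|_1\le e^{Cn}\sqrt\varepsilon,\qquad |c|_1+\|A\|_1\le e^{Cn}\varepsilon,\qquad \|K\|_1\le e^{-5n}\varepsilon .$$
*In addition, $\varepsilon^{-1/2}\|\Phi*f\|_\infty$ is negligible.*

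*Proof.* **Step 1: oscillating potentials.** Put $\xi=x/\varrho$ and $t=|x|^2/\varrho$, so that $\partial t=\bar\xi$ and $\bar\partial t=\xi$. By (E), choose cut-offs $\chi(t),\chi_1(t)$ with values in $[0,1]$ such that:

- $\chi$ is supported in $1+5\gamma\le|\xi|\le1+10\gamma$ and equals one for $1+6\gamma\le|\xi|\le1+9\gamma$;
- $\chi_1$ is supported in the latter set and equals one for $1+7\gamma\le|\xi|\le1+8\gamma$;
- their derivatives of order $j\le3m$ are bounded by $(\gamma^3/3)^j$.

Let $j_0=\lceil20n/\gamma\rceil$ and $l_0=\lceil10n/\log(1/\gamma)\rceil$. Define
$$\psi_j=\frac{d^{m-j}}{dt^{m-j}}(\chi\cos t),\qquad f_0=\Delta\psi_0,\qquad f_{J,k}=\bar\xi^J|\xi|^{2k}\chi_1e^{-it},$$
for $0\le j\le m$, $1\le J\le j_0+l_0$ and $0\le k\le l_0$. All of them have moderate norm $|\cdot|_1$.

The functions $\psi_0$ and $f_{J,k}$ are sums of at most two terms $\xi^{-J}\sigma(t)e^{\pm it}$, with $J\ge0$ and $|\sigma^{(j)}|\le e^{Cn}\gamma^{3j}$ for $j\le m$. Integrate by parts $m$ times using $\bar\partial e^{\pm it}=\pm i\xi e^{\pm it}$. For $|p|\le2+6\gamma$, their Fourier transforms are then bounded by
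$$e^{Cn}\Big(\frac{1+3\gamma+2\gamma^3}{1+5\gamma}\Big)^m\le e^{Cn-\gamma m}.$$
So for $f=f_0$ or $f=f_{J,k}$, both $\|\Phi*f\|_\infty$ and $\|\mathcal D\Gamma_f-f\|_{1+\gamma}$ are negligible.

**Step 2: the quadratic interaction.** Let $\mathcal W$ be the Hilbert space of real symmetric functions on $D_\ell\times D_\ell$ that are harmonic in each variable, with norm $\|e^{-|v|}W\|_{L^2}$. Take $W$ in its unit ball and put
$$w_j(x)=(\partial_y^jW)(x,x),\qquad w=w_0 .$$
The mean value property gives $|W|\lesssim e^{|v|}$ at distance at least one from the boundary. Cauchy's estimate on a disc of radius $j$ gives
$$|\partial_y^jW|\lesssim\sqrt j\,e^{|v|}\qquad(x,y\in D_{\ell/4},\ 1\le j\le\ell/2).$$
Expand $W=w+2\operatorname{Re}\sum_{j\ge1}w_j(x)(y-x)^j/j!$, using the radius $\ell/2$ to estimate the terms with $j>\ell/2$. For $j_*\le m$ and $x,y\in D_{10\varrho}$ we obtain
$$|W(x,y)|\lesssim e^{(1+\gamma)|v|}\Big(\max_{0\le j\le j_*}|w_j(x)|+e^n(1+\gamma)^{-j_*}\Big). \tag{3.8}$$

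For harmonic $u$ define
$$\mathcal Tu=\psi_0u+\sum_{j=1}^m(-1)^j\psi_j\big(\bar\xi^{-j}\partial^ju+\xi^{-j}\bar\partial^ju\big).$$
Since $\partial(\bar\xi^{-j}\psi_j)=\bar\xi^{-j+1}\psi_{j-1}$, the sum telescopes when $\partial$ is applied and $u$ is holomorphic. The antiholomorphic case is its conjugate. Thus
$$\Delta\mathcal Tu=f_0u+4\bar\partial(\bar\xi^{-m}\psi_m)\partial^{m+1}u+4\partial(\xi^{-m}\psi_m)\bar\partial^{m+1}u .$$
The last two coefficients are negligible because $|\xi|\ge1+5\gamma$ on their support.

Let $f=f_{J,k}$. Pair $\mathcal D\Gamma_f$ with $\mathcal T_yW$, which is harmonic in $x$. Up to a negligible error, this gives $\int fg=-\langle\Gamma_ff_0,W\rangle$, where
$$g=\psi_0w+\sum_{j=1}^m(-1)^j\psi_j\big(\bar\xi^{-j}w_j+\xi^{-j}\overline{w_j}\big).$$
Moreover,
$$\Gamma_{f_0}(\mathcal D\Gamma_f)-(\mathcal D\Gamma_{f_0})\Gamma_f=\Gamma_{f_0}\Gamma_fL-L\Gamma_{f_0}\Gamma_f$$
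annihilates $W$. (To justify the identity, insert a mollifier between the factors.) By the symmetry of $W$, the four terms of $Q(f_0,f)$ therefore have the same pairing with $W$, up to negligible errors. Hence
$$\langle Q(f_0,f_{J,k}),W\rangle=-\int f_{J,k}\,g\,dx+\text{negligible}. \tag{3.9}$$

**Step 3: information from smooth potentials.** Suppose that $0<\vartheta\le1$ and
$$|\langle c,W\rangle|\le\vartheta\quad\text{for all }c\in C_c^\infty(D_{\ell/2})\text{ with }|c|_1\le1. \tag{3.10}$$
Below, $\beta>0$ depends only on $s$ and may decrease from line to line. The derivatives of $w$ up to order three are bounded. Comparing $w$ with its mollifications therefore gives $|w|+|\Delta w|\lesssim\vartheta^\beta$ on $D_{\ell/2-1}$.

The function $Z=\bar\partial_x\partial_yW$ is antiholomorphic in $x$ and holomorphic in $y$. It satisfies $|Z|\lesssim e^{|v|}$ and, by symmetry, $Z(x,x)=\Delta w/8$. For $x_0\in D_{\ell/8}$ and $|a|=1$, the function
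$$\lambda\mapsto e^{2i\lambda}Z(x_0+a\bar\lambda,\,x_0+a\lambda)$$
is holomorphic and bounded on the upper half-disc of radius $\ell/4$. It is $O(\vartheta^\beta)$ on the diameter. The two-constants theorem yields $|Z|\lesssim\vartheta^\beta e^{|v|}$ for $x,y\in D_{\ell/8}$.

Now $\bar\partial w_j=(\partial_y^{j-1}Z)(x,x)$, which is $O(\sqrt j\,\vartheta^\beta)$ on $D_{\ell/16}$ for $1\le j\le m$. Subtracting from $w_j$ the Cauchy transform of $\bar\partial w_j$ over this disc gives a holomorphic function $h_j=\sum_lh_{j,l}\xi^l$ with
$$|w_j-h_j|\le e^n\vartheta^\beta,\qquad |h_{j,l}|\le e^n\gamma^{9l}. \tag{3.11}$$

If $W$ is invariant under simultaneous rotations, then $h_j(e^{i\varphi}x)=e^{-ij\varphi}h_j(x)$, which forces $h_j=0$. The kernel $Q(f_0,f_0)$ is rotation invariant, and averaging $W$ over rotations preserves (3.10) up to a constant. So (3.8) with $j_*=m$ shows that (3.10) implies
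$$|\langle Q(f_0,f_0),W\rangle|\le e^{Cn}\vartheta',\qquad \vartheta':=\vartheta^\beta+e^{-n/\gamma}. \tag{3.12}$$

**Step 4: information from the interaction.** Suppose in addition that $|\langle Q(f_0,f_{J,k}),W\rangle|\le2\vartheta$ for all $J,k$. In (3.9), replace $w$ by zero and $w_j$ by $h_j$. Angular integration retains only the terms $\bar\xi^{-j}h_{j,l}\xi^l$ with $j+l=J$.

Since $4\mid m$, on the support of $\chi_1$ we have
$$(-1)^je^{-it}\psi_j=\tfrac12i^j+\tfrac12(-i)^je^{-2it}.$$
The second term contributes a negligible amount, by $m$ integrations by parts. With $\lambda=t/\varrho$ we get
$$\Big|\int\chi_1\lambda^kH_J(\lambda)\,dt\Big|\le e^{Cn}\vartheta'\quad(0\le k\le l_0),\qquad H_J(\lambda)=\sum_{l<J}i^{J-l}h_{J-l,l}\lambda^l .$$
Let $\Pi_J$ be the part of $H_J$ of degree at most $l_0$. Testing against $\overline{\Pi_J}$ and using (3.11),
$$\int\chi_1|\Pi_J|^2\,dt\le e^{Cn}\vartheta'+e^{4n}\gamma^{8l_0}.$$
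The coefficients of a polynomial of degree $l_0$ are bounded by $(C/\gamma)^{l_0+1}$ times its $L^2$ norm on any subinterval of $[1,2]$ of length $\gamma$. We use this for $l\le l_0$ and (3.11) for $l>l_0$. For $1\le j\le j_0$ and $|\xi|\le10$, it follows that
$$|h_j|\le e^{Cn}\sqrt{\vartheta'}+e^{2n}\gamma^{l_0}\le e^{Cn}\sqrt{\vartheta'}+e^{-8n}.$$
Apply (3.8) with $j_*=j_0$. If $\vartheta=e^{-C'n}$ for a sufficiently large constant $C'$, and $\gamma_0$ is small, we conclude that
$$|\langle R,W\rangle|\le e^{-6n}\varepsilon. \tag{3.13}$$

**Step 5: duality.** Write $\equiv$ for equality of functionals on $\mathcal W$. By (3.13) and Hahn–Banach separation,
$$R/\varepsilon\equiv c_1+Q(f_0,f_1)+K_1,\qquad \|K_1\|_1\le2e^{-6n}.$$
Here $|c_1|_1$ is moderate, and $K_1$ is symmetric and supported in $D_\ell$. The function $f_1$ is a real combination of the real and imaginary parts of the $f_{J,k}$, with a moderate sum of absolute coefficients.

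Choose a moderate $\lambda_*$ with $\lambda_*^{-2}\|Q(f_1,f_1)\|_1\le e^{-6n}$. Apply the same separation argument to (3.10) and (3.12), with a larger $C'$ and $\gamma_0$ small. It gives
$$\lambda_*^2Q(f_0,f_0)\equiv c_2+K_2,\qquad \|K_2\|_1\le e^{-6n},$$
with $|c_2|_1$ moderate. For $f=\sqrt\varepsilon\,(\lambda_*f_0-f_1/(2\lambda_*))$ we obtain
$$R+Q(f,f)\equiv\varepsilon(c_1+c_2)+\varepsilon\Big(K_1+K_2+\frac{Q(f_1,f_1)}{4\lambda_*^2}\Big)=:c+K .$$
Lemma 4, applied to $c+K-R-Q(f,f)$, supplies $A$. ∎

### 3.3 Correction in an annulus

**Proposition 1.** *There is a constant $C_0$ with the following property. Let $\rho+5\gamma<1$ and*
$$C_0\log(1/\gamma)\le n\le\gamma^{20}\tau,\qquad \tau^{-4}e^{-n/\gamma}\le\kappa\le e^{-C_0n}.$$
*Let $R$ be supported in $D_{\rho+4\gamma}$, vanish for $|x|<\rho+\gamma$, and satisfy $[R]_{\tau_+}\le\kappa\tau^{-2}$. Then there is a kernel $A$, supported in $\{\rho<|x|<\rho+5\gamma\}$, such that $B=\mathcal DA$ is a perturbation and*
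$$R+R^T+B+\tfrac12(A^TB+BA)=c+K,$$
$$|c|_\tau+\|B\|_\tau+\tau\|A\|_\tau\le e^{C_0n}\sqrt\kappa,\qquad \tau\|K\|_\tau\le e^{-n}\kappa .$$
*Here $c$ is smooth, and $c,K$ are supported in $D_{\rho+5\gamma}$.*

*Proof.* Pass to units $\tau=1$ and put $\varepsilon=\kappa\tau^{-4}$. We need $\|K\|_1\le e^{-n}\tau\varepsilon$.

Cover the annulus that carries the first variable of $R$ by $O(\tau^2)$ grid squares of side $10\varrho$, with centres $x_i$. Restrict $R$ to $x$ in the $i$-th square and $|y-x_i|<10\varrho$, and add the transpose. The resulting kernel $R_i$ satisfies $\|R_i\|_{1+\gamma}\le e^n\varepsilon$. The discarded part has $|v|\ge2\varrho$, so
$$\Big\|R+R^T-\sum R_i\Big\|_1\lesssim e^{-2\gamma\varrho}\tau\varepsilon .$$

Let $f_i,A_i,c_i,K_i$ be given by Lemma 5, translated to $x_i$. With $d=\gamma\tau/2$, put
$$f=\sum f_i,\qquad A'=\Gamma^df,\qquad A''=\sum A_i,\qquad A=A'+A'',\qquad c=f-\Phi^d*f+\sum c_i .$$
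The support claims follow from $\ell\le8\gamma^3\tau$. The discs of radius $4\ell$ about the $x_i$ have overlap $O(\ell^2/\varrho^2)$. Hence
$$\|A'\|_1\le e^{Cn}\tau\sqrt\varepsilon,\qquad \|A''\|_1+\|\mathcal DA''\|_1\le e^{Cn}\tau\varepsilon,\qquad \Big\|\sum K_i\Big\|_1\le e^{-2n}\tau\varepsilon,$$
and $|c|_1\le e^{Cn}\sqrt\varepsilon$.

Next, $\eta_d\le\tau^{-10}e^{Cn-n/\gamma}$, while $\sqrt\varepsilon\ge\tau^{-4}e^{-n/(2\gamma)}$. Thus $\|\Theta^df\|_1\le e^{-2n}\tau\varepsilon$.

The supports of $f_i$, $\Gamma_{f_i}$ and $\Phi^\varrho*f_i$ lie in pairwise disjoint discs. Comparing the truncations at $d$ and at $\varrho$ in Lemma 3, we find that
$$\frac{\|\mathcal DA'-f\|_1}{\sqrt\varepsilon}\qquad\text{and}\qquad \frac{\big\|\tfrac12(A'\,\mathcal DA'+(\mathcal DA')A')-\sum Q(f_i,f_i)\big\|_1}{\tau\varepsilon}$$
are negligible.

The remaining terms of $\frac12(A^TB+BA)$ contain $A''$ or $\mathcal DA''$. They are bounded by $e^{Cn}(\tau\sqrt\varepsilon)\tau\varepsilon$, which is at most $e^{-2n}\tau\varepsilon$ for large $C_0$ because $\tau\sqrt\varepsilon=\sqrt\kappa/\tau$. Summing the identities of Lemma 5 and returning to the original units proves the proposition. ∎

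**Proposition 2.** *There is a constant $C_1$ with the following property. Let $\rho+5\gamma<1$ and*
$$C_1\log(1/\gamma)\le n\le\gamma^{C_1}\tau,\qquad \tau^{-4}e^{-n/\gamma}\le\kappa\le e^{-C_1n}. \tag{3.14}$$
*Let $z\in D(F)$ and the symmetric kernel $K$ be supported in $D_\rho$. Suppose that $L+z+K$ is positive and $\tau\|K\|_{(1+\gamma)\tau}\le\kappa$. Then $L+z+K\simeq L+z'+K'$, where $z',K'$ are supported in $D_{\rho+5\gamma}$, $z'-z$ is smooth, and*
$$|z'-z|_\tau\le e^{C_1n}\sqrt\kappa,\qquad \tau\|K'\|_{(1-2\gamma)\tau}\le e^{-n}\kappa .$$

*Proof.* **Step 1.** We first write
$$K=\mathcal D_zA+c+R+R^T+K_1, \tag{3.15}$$
with the support properties of Lemma 2 and the bounds
$$\|A\|_{\tau_-}+|c|_\tau+\|R\|_{\tau_-}+\tau[R]_{\tau_-}\le e^{Cn}\kappa/\tau,\qquad \|K_1\|_{\tau_-}\lesssim\gamma^{-C}e^{-2n}\kappa/\tau .$$

If $e^{2n}\le\tau$, use (3.2) and (3.4) with $p_0=e^{2n}$. Take $R'$ as the new $R$, and put the terms containing $R''$ and $zA$ into $K_1$.

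If $\tau<e^{2n}$, powers of $\tau$ are moderate. Let $A(K)$ denote the map of Lemma 2, and let $D=D_{\rho+2\gamma}$. By (3.1), the operator
$$\mathcal BK=1_D\big(zA(K)+A(K)^Tz\big)1_D$$
has norm $O(\tau^{-1/2})$ for $\|\cdot\|_\tau$. Apply Lemma 2 to $(I+\mathcal B)^{-1}K$. This gives (3.15) with $K_1=-zA1_{D^c}-1_{D^c}A^Tz$. On the support of $K_1$ we have $|v|\ge2\gamma$, so $\|K_1\|_{\tau_-}\lesssim e^{-2\gamma^2\tau}\kappa/\tau$, as required.

Lemma 1, applied with $-A$, now gives $L+z+K\simeq L+z+P$, where
$$P=c+R+R^T+K_2,\qquad \|K_2-K_1\|_{\tau_-}\le e^{Cn}\kappa^2/\tau^2 .$$

**Step 2.** Apply Proposition 1 to $R$, with $(\tau,\kappa,n)$ replaced by $((1-2\gamma)\tau,\ e^{C_2n}\kappa,\ (C_2+2)n)$ for a suitable constant $C_2$. Its hypotheses hold if $C_1$ is large. The resulting kernel $\tilde A$ is supported outside $D_\rho$, so $\mathcal D_z\tilde A=\mathcal D\tilde A$.

A second use of Lemma 1 replaces $P$ by a smooth potential of size $e^{Cn}\sqrt\kappa$ plus a kernel $K'$ with
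$$\tau\|K'\|_{(1-2\gamma)\tau}\lesssim\gamma^{-C}e^{-2n}\kappa+e^{Cn}\kappa^{3/2}.$$
For large $C_1$, the bounds follow from (3.14). ∎

### 3.4 The iteration

Write $q=q^\dagger$, $\tau=N$ and $\mathcal E=\mathcal E(N)$. Note that $\mathcal E\ge1/\tau$ and $\omega_2(q,1/\tau)\lesssim\mathcal E$.

**Step 1: initialization.** We construct a smooth $z_0$ and a kernel $K_0$, both supported in $D_{(2\rho_0+1)/3}$, such that
$$L+q\simeq L+z_0+K_0,\qquad \tau\|K_0\|_{3\tau/2}\lesssim\mathcal E^2. \tag{3.16}$$

Let $\varphi$ be a nonnegative mollifier at scale $1/(\lambda\tau)$, where $\lambda$ is a large constant, and put $f=q-\varphi*q$. Use Lemma 3 in units $4\tau=1$, with $m=100$, a fixed $\gamma$, and $d$ a small multiple of $\tau$. In the original units we obtain a symmetric kernel $A$ with
$$\mathcal DA=h+O(\tau^{-10}),\qquad h=f-\Phi^d*f,\qquad \|A\|_{4\tau}\lesssim\mathcal E/\tau .$$
Up to an error $O(\tau^{-10})$, the $X$-spectrum of $A$ lies in $|p|\ge8\tau$.

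Put $z=q-h=\varphi*q+\Phi^d*f$. Then
$$\|z-q\|_{L^r}\lesssim\mathcal E,\qquad \|z\|_{W^{j,r}}\lesssim\tau^j\mathcal E\quad(1\le j\le s).$$
Also $\|\Phi^d*f\|_\infty\le\|\Phi^d-\Phi^d*\varphi\|_{L^1}\|q\|_\infty\lesssim1/\lambda$. We fix $\lambda$ so that $q_-+b/2\le z\le q_+-b/2$.

Formula (1.5), with background zero, $P=q$ and $-A$ in place of $A$, gives $L+q\simeq L+z+K$, where
$$K=-(gA+Ag)+O(\mathcal E^2/\tau^2),\qquad g=q-h/2 .$$
Thus $\|K\|_{4\tau}\lesssim\mathcal E/\tau$.

For $|p|\le\tau$ there is a better bound. Up to $O(\tau^{-10})$, only frequencies of $g$ above $7\tau$ contribute to
$$(gA)_p(v)=(2\pi)^{-2}\int g(X+v/2)A(X,v)e^{-ip\cdot X}dX .$$
That part of $g$ has $L^2$ norm $O(\mathcal E)$. Hence $\|K_p\|_{4\tau}\lesssim\mathcal E^2/\tau$ for $|p|\le\tau$, and consequently $\|K\|_{4\tau,-2}\lesssim\mathcal E^2/\tau$.

Now apply Lemma 2, followed by Lemma 1, twice: first with parameter $3\tau$ and then with $2\tau$, for a fixed small $\gamma$. By (3.2), each application adds to $z$ a smooth potential with $|c|_\tau\lesssim\mathcal E/\tau$. It replaces $K$ by $R+R^T+O(\mathcal E/\tau^2)$.

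By (3.3), the kernel after the first application is $O(\mathcal E^2/\tau)$ in the norm with index $-1$. After the second it is $O(\mathcal E^2/\tau)$ in the norm with index $0$. This proves (3.16). The potential $z_0$ satisfies the same $L^r$ and Sobolev bounds as $z$.

**Step 2: convergence.** Let $\kappa_0=C\mathcal E^2\ge N^{-2}$ be the bound in (3.16). Define
$$n_k=n_0\Big(1+\frac1{4C_1}\Big)^k,\qquad \kappa_k=\kappa_0e^{-4C_1(n_k-n_0)},\qquad \gamma_k=\max\Big\{\frac{\gamma_*}{(k+1)^2},\Big(\frac{2n_k}N\Big)^{1/C_1}\Big\}.$$
Then $\kappa_{k+1}=e^{-n_k}\kappa_k$. Put $\tau_0=N$ and $\tau_{k+1}=(1-2\gamma_k)\tau_k/(1+\gamma_{k+1})$. We apply Proposition 2 with $(\tau_k,\gamma_k,n_k,\kappa_k)$ as long as $n_k\le c_*N$.

The constants are chosen in the following order.

1. Take $\gamma_*$ and $c_*$ small. Since $\sum\gamma_k\lesssim\gamma_*+c_*^{1/C_1}$, we then have $\gamma_k\le\min\{\gamma_0,1/(4C_1)\}$ and $\tau_k\ge N/2$, and all supports stay in $D_{(\rho_0+1)/2}$.
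2. Take $n_0$ so large that $n_k\ge C_1\log((k+1)^2/\gamma_*)$ for all $k$.
3. Take $\mathcal E_0$ so small that $\kappa_0\le e^{-4C_1n_0}$.

Then (3.14) holds at every step. In particular, its lower bound on $\kappa_k$ follows from $\kappa_k\ge N^{-2}e^{-4C_1n_k}$. The changes of the potential satisfy
$$\sum_k|z_{k+1}-z_k|_N\le\sum_ke^{C_1n_k}\sqrt{\kappa_k}=\sqrt{\kappa_0}\,e^{2C_1n_0}\sum_ke^{-C_1n_k}\lesssim\mathcal E .$$
After decreasing $\mathcal E_0$, all iterates therefore remain in $D(F)$.

At the first $k$ with $n_k>c_*N$, the kernel $K_k$ has norm at most $e^{-c_*N}$. The operator $L+z_k$ is uniformly coercive, so removing $K_k$ changes the Dirichlet-to-Neumann map by $O(e^{-c_*N})$. This last iterate is the potential claimed in Theorem 1. ∎

## 4 Proof of Theorem 2

**Lemma 6.** *There are $\varepsilon_1,C>0$ such that the following holds. If $q_1,q_2\in D(F)\cap H_0^1(\Omega)$ and $1+\|\nabla q_j\|_{L^2}\le\varepsilon_1\tau$ for $j=1,2$, then $h=q_1-q_2$ satisfies*
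$$\|h\|_{L^2}\le C\tau^{-1}\|\nabla h\|_{L^2}+e^{C\tau}\|F(q_1)-F(q_2)\|_Y .$$

*Proof.* For $|x_0|\le2$ put $\varphi=\tau(x-x_0)^2$, $E=e^{i(\varphi+\bar\varphi)}$ and $k=4\tau\bar x_0$. Up to a unimodular constant, $E=E_0e^{-ik\cdot x}$ with $E_0=e^{2i\tau\operatorname{Re}x^2}$. Let $\sigma_f(k)=\|Ef\|_{H^{-1}(\mathbb R^2)}$.

As a function of $k$, $\sigma_f^2$ is the convolution of $|\widehat{E_0f}|^2$ with $(1+|k|^2)^{-1}$. Young's inequality gives
$$\|\sigma_f\|_{L^3}+\|\sigma_f\|_{L^4}\lesssim\|f\|_{L^2}.$$
Cut out a disc of radius $d$ about $x_0$ and integrate by parts on its complement. This yields
$$\sigma_{q_j}\lesssim d+(\tau d)^{-1}\big(\|\nabla q_j\|_{L^2}+d^{-1}\big).$$
So $\sigma_{q_j}$ tends to zero uniformly as $\varepsilon_1\to0$. By interpolation it also tends to zero in $L^4(|k|\le8\tau)$.

Let $\chi\in C_c^\infty(D_2)$ equal one near $\overline\Omega$, and consider
$$g_1=\tfrac14\chi\bar\partial^{-1}\big(\chi\bar E\,\partial^{-1}(Eq_1(1+g_1))\big).$$
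Since $H^1\cdot H^1\subset H^{1/2}$,
$$\|Eq_1g\|_{H^{-1}}\lesssim\|Eq_1\|_{H^{-1/2}}\|g\|_{H^1}\lesssim\sigma_{q_1}^{1/2}\|g\|_{H^1}.$$
The equation is thus solved by contraction, with $\|g_1\|_{H^1}\lesssim\sigma_{q_1}$. Then $u_1=e^{i\varphi}(1+g_1)$ solves $(L+q_1)u_1=0$ in $\Omega$. Interchanging $\partial$ and $\bar\partial$ gives a solution $u_2=e^{i\bar\varphi}(1+g_2)$ for $q_2$.

The identity $\int hu_1u_2=\langle(\Lambda_{q_1}-\Lambda_{q_2})u_1,u_2\rangle$ implies
$$|\widehat{E_0h}(k)|\lesssim e^{C\tau}\|F(q_1)-F(q_2)\|_Y+\sigma_h(\sigma_{q_1}+\sigma_{q_2})+\|h\|_{L^2}\sigma_{q_1}\sigma_{q_2}.$$
In $L^2(|k|\le8\tau)$, the last two terms are a small multiple of $\|h\|_{L^2}$. For the unitary Fourier transform, the $L^2$ norm of $\widehat{E_0h}$ on $|k|>8\tau$ is at most
$$(8\tau)^{-1}\|\nabla(E_0h)\|_{L^2}\le(8\tau)^{-1}\|\nabla h\|_{L^2}+\tfrac12\|h\|_{L^2}.$$
Plancherel's theorem and absorption finish the proof. ∎

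**Step 1.** Suppose that $q\in D(F)\cap V$ satisfies, for a fixed $C_*$,
$$\|q\|_V\le C_*N^s\mathcal E(N),\qquad \|F(q)-F(q^\dagger)\|_Y\le e^{-N/C_*}. \tag{4.1}$$
We claim that, for large $N$,
$$\|q-q^\dagger\|_{L^2}+N^{-1}\|q\|_{H^1}\lesssim\mathcal E(N). \tag{4.2}$$
Put $h=q-z_N$. Theorem 1 and interpolation give
$$N^{-1}\|h\|_{H^1}\lesssim\|h\|_{L^2}^{1-1/s}\mathcal E(N)^{1/s}. \tag{4.3}$$
Since $\|h\|_{L^2}$ is bounded, $N^{-1}(\|q\|_{H^1}+\|z_N\|_{H^1})$ tends to zero. Lemma 6 therefore applies to $q$ and $z_N$, with $\tau$ a small fixed multiple of $N$. It gives
$$\|h\|_{L^2}\lesssim\|h\|_{L^2}^{1-1/s}\mathcal E(N)^{1/s}+e^{-N/C}.$$
Hence $\|h\|_{L^2}\lesssim\mathcal E(N)$, and (4.2) follows from (4.3) and Theorem 1.

**Step 2.** For (i), take $N=C|\log\alpha|$ so that $\|F(z_N)-F(q^\dagger)\|_Y\le\alpha^{1/\nu}$. Comparing $q_\alpha^\delta$ with $z_N$ in (1.2) gives
$$\|F(q_\alpha^\delta)-y^\delta\|_Y^\nu+\alpha\|q_\alpha^\delta\|_V^{\nu'}\le\alpha\big(2^\nu+\|z_N\|_V^{\nu'}\big).$$
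Since $1\le N^s\mathcal E(N)\lesssim N^s$, this implies (4.1) for small $\alpha$, and (i) follows.

**Step 3.** For (ii), take $N=C|\log\delta|$ so that
$$\|F(z_N)-y^\delta\|_Y\le C'\delta,\qquad C'=(C_{DP}+1)/2<C_{DP}.$$
If a minimizer has residual at least $C_{DP}\delta$, comparison with $z_N$ gives
$$(C_{DP}^\nu-C'^\nu)\delta^\nu+\alpha\|q_\alpha^\delta\|_V^{\nu'}\le\alpha\|z_N\|_V^{\nu'}. \tag{4.4}$$
Under (1.3), this implies (4.1).

Inequality (4.4) also shows that the sequential principle terminates, at a parameter satisfying $\alpha=\alpha_0$ or $\alpha\gtrsim\delta^\nu\|z_N\|_V^{-\nu'}$. In either case,
$$\|q_\alpha^\delta\|_V^{\nu'}\le(C'\delta)^\nu/\alpha+\|z_N\|_V^{\nu'}\lesssim1+\|z_N\|_V^{\nu'}.$$
So (4.1) holds again, and (4.2) proves (ii). ∎

## 5 Applications

In this section $V=H_0^s(\Omega)$, with arbitrary $s\in\mathbb N$.

### 5.1 Optimal rates for discontinuous potentials

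**Corollary 1.** *Let Assumption 1 hold, and choose $\alpha$ by either discrepancy principle or by $\alpha=\delta^\nu$. If $\omega_2(q^\dagger,t)=O(t^\theta)$ with $0<\theta\le1$, then*
$$\|q_\alpha^\delta-q^\dagger\|_{L^2}=O(|\log\delta|^{-\theta}).$$
*For $q^\dagger$ of bounded variation, in particular for piecewise smooth inclusions, the error is $O(|\log\delta|^{-1/2})$. No reconstruction method has a better worst-case order on the corresponding bounded classes.*

*Proof.* The upper bounds follow from Theorem 2 and the inequality $\omega_2(q,t)^2\le2t\|q\|_\infty|Dq|(\mathbb R^2)$.

For the lower bounds we adapt Mandache's construction [12]. In polar coordinates let $q=a(|x|)\cos(j\varphi)$ be small, with $a$ supported in $(0,\rho_0)$. In the Fourier basis of $\partial\Omega$, the $(k,l)$ entry of $\Lambda_q$ vanishes unless $j$ divides $k-l$. Since $-q$ is a rotation of $q$, the diagonal entries of $\Lambda_q$ and $\Lambda_{-q}$ agree.

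Green's identity bounds the $(k,l)$ entry of $\Lambda_{\pm q}-\Lambda_0$ by $C\rho_0^{\max(|k|,|l|)}$. All nonzero entries of $\Lambda_q-\Lambda_{-q}$ have $\max(|k|,|l|)\ge j/2$. Therefore $\|\Lambda_q-\Lambda_{-q}\|_Y\lesssim e^{-j/C}$. For $j$ a large multiple of $|\log\delta|$, the potentials $\pm q$ are compatible with the same data.

Take $a=j^{-\theta}a_0$ for a fixed small bump $a_0$. Then $\omega_2(q,t)\lesssim t^\theta$ and $\|q\|_{L^2}\sim j^{-\theta}$. For the second class, take $a$ to be a bump of fixed small height and width $1/j$, centred at $\rho_0/2$. Then the total variation is bounded and $\|q\|_{L^2}\sim j^{-1/2}$. ∎

### 5.2 A converse result

**Corollary 2.** *Let Assumption 1 hold and let $0<\theta<1$. For exact data,*
$$\|q_\alpha^0-q^\dagger\|_{L^2}=O(|\log\alpha|^{-\theta})\ \text{ as }\alpha\to0\quad\Longleftrightarrow\quad q^\dagger\in B^\theta_{2,\infty}(\mathbb R^2).$$

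*Proof.* The condition on the right means $\omega_2(q^\dagger,t)=O(t^\theta)$, so it is sufficient by Theorem 2.

Conversely, put $N=|\log\alpha|$. By (4.2), $\|q_\alpha^0\|_{H^1}\lesssim N\mathcal E(N)$. For $\lambda\ge1$,
$$\mathcal E(\lambda N)\le2\|q_\alpha^0-q^\dagger\|_{L^2}+\frac{1+\|q_\alpha^0\|_{H^1}}{\lambda N}\le C'N^{-\theta}+\frac C\lambda\,\mathcal E(N).$$
Choose $\lambda$ with $C\lambda^{\theta-1}\le1/2$. Iterating shows that $N^\theta\mathcal E(N)$ is bounded. ∎

## 6 Appendix: proofs of Lemmas 3 and 4

*Proof of Lemma 3.* The bound on $\Gamma f$ follows from Plancherel's theorem, since $|p|/2\ge1+2\gamma$ on the support of $1-\widehat\Phi$. Write $\Gamma f=\mathfrak g*_Xf$, so that
$$-(\tfrac12\Delta_X+2\Delta_v)\mathfrak g=(\delta_0-\Phi)(X)\,\delta_0(v).$$

Around each real $p$ with $|p|\ge2+4\gamma$, the function $\mu=\frac12\sqrt{p\cdot p}$ is holomorphic on a polydisc of radius $\gamma|p|/C$. There $\operatorname{Re}\mu\ge1+3\gamma/2$. By Cauchy's estimates and (E), the $p$-derivatives of order $m$ of $(1-\widehat\Phi)\mathcal Y_\mu(v)$ are bounded by
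$$\Big(\frac{Cm}{\gamma|p|}\Big)^m\mathfrak y(v),\qquad \mathfrak y(v)=(1+|v|^{-1/2})e^{-(1+3\gamma/2)|v|}.$$
For $|v|\ge1$, the same bound with an additional factor $|p|$ holds for the gradient in $v$. Fourier inversion gives
$$|\mathfrak g|+|\nabla_X\mathfrak g|+1_{|v|\ge1}|\nabla_v\mathfrak g|\lesssim\Big(\frac{Cm}{\gamma|X|}\Big)^m\mathfrak y(v).$$
For $|v|\ge1$, direct integration in $p$ also bounds the left side by $C\mathfrak y(v)$. Similarly, $|\Phi|\lesssim\min\{1,(Cm/(\gamma|X|))^m\}$.

Define $\Gamma^df$ by convolution in $X$ with $\zeta(X/d)\zeta(v/d)\mathfrak g$. Define $\Theta^df$ by convolution with the commutator terms produced by this cut-off. The discarded part and the commutators are supported where $|X|\ge d/4$ or $|v|\ge d/4$, and $\nabla_v\mathfrak g$ occurs only in the second region.

Their norms in $L^1_XL^2_v$, with weight $e^{(1+\gamma)|v|}$, are at most
$$C\gamma^{-1}d^2\Big(\frac{Cm}{\gamma d}\Big)^m+C\gamma^{-3}m^2e^{-\gamma d/16}.$$
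Since $e^{-t}\le(m/t)^m$, this is at most $\eta_d/2$ for small $\gamma$. Young's inequality completes the proof, and the bounds on $\Phi$ follow in the same way. ∎

*Proof of Lemma 4.* The lemma is a weighted instance of the Ehrenpreis–Palamodov principle, which we prove directly. Let $W$ be smooth and real, and put
$$\mathcal N=\|\Delta_xW\|+\|\Delta_yW\|,$$
where $\|\cdot\|$ is the $L^2(D_{4\ell}\times D_{4\ell})$ norm with weight $e^{-|v|}$.

Apply (H) twice in $x$ for each fixed $y$, and take the solution of minimal norm. This gives a real $U$ with $\Delta_xU=\Delta_xW$ and $\|U\|\lesssim\ell^2\mathcal N$. On $D_{3\ell}\times D_{3\ell}$, the functions $W_1=S_xS_y(W-U)$ and $g=\Delta_yW_1$ are harmonic in $x$, and
$$|g|+|\nabla_xg|\lesssim\ell^2\mathcal Ne^{|v|}.$$
Integrating along the segment from $y$ to $x$, put
$$g_1(x,y)=\tfrac12g(y,y)+\int_y^x(\partial_xg)(x',y)\,dx' .$$
Then $g_1$ is holomorphic in $x$, $g=2\operatorname{Re}g_1$, and $|g_1|\lesssim\ell^3\mathcal Ne^{|v|}$.

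Use (H) in two variables to solve successively
$$\bar\partial_xU_1=0,\quad\bar\partial_yU_1=g_1,\qquad\text{and}\qquad\bar\partial_xU_2=0,\quad\partial_yU_2=U_1/4 .$$
The function $W_2=W_1-2\operatorname{Re}U_2$ is harmonic in each variable, so it is fixed by $S_xS_y$. On $D_{2\ell}\times D_{2\ell}$ it follows that
$$|S_x^2S_y^2W-W_2|\lesssim\ell^C\mathcal Ne^{|v|}.$$
Since $P$ annihilates $W_2$, we get $|\langle S^2PS^2,W\rangle|\lesssim\ell^C\|P\|_1\mathcal N$.

By the Hahn–Banach theorem, $S^2PS^2=LA_1+A_2L$ for kernels supported in $D_{4\ell}$ with $\|A_j\|_1\lesssim\ell^C\|P\|_1$. Symmetrization gives $S^2PS^2=\mathcal D\big(\frac12(A_1+A_2^T)\big)$. Finally, $I-S^2=LG(I+S)$ implies
$$P-S^2PS^2=\mathcal D\big(\tfrac12G(I+S)P(I+S^2)\big),$$
and the kernel on the right has norm $O(\ell\|P\|_1)$. ∎
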